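# The Plancherel theorem for the quantum Lorentz group from its Casimir elements

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the Plancherel theorem of Buffenoir and Roche for $SL_q(2,\mathbb C)_{\mathbb R}$, including the surjectivity of the Fourier transform. On highest weight vectors of $SU_q(2)$, a Casimir element of the quantum double acts as a twisted character of spin $\frac12$. We deduce that the two Casimir elements generate the corresponding corners of the convolution algebra, and that their moments are given by Schur orthogonality. The Plancherel formula becomes an equality between two finite geometric sums.

# 1 Introduction

Harmonic analysis on the quantum Lorentz group $SL_q(2,\mathbb C)_{\mathbb R}$ is a basic tool in the Hamiltonian quantization of Chern–Simons theory with gauge group $SL(2,\mathbb C)$ [1], a theory closely tied to $2+1$ gravity with positive cosmological constant [13]. Its central result is the Plancherel theorem. The Plancherel density is a trigonometric polynomial with three terms, which suggests that the theorem has an elementary explanation.

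Podleś and Woronowicz [8] constructed this quantum group and its Haar integral, starting from the theory of compact quantum groups [14]. Pusz [9] classified its irreducible unitary representations. Buffenoir and Roche [2] then proved the Plancherel theorem. They express the characters through complex continuations of $6j$ symbols, and verify the inversion formula by recurrences and $q$-binomial identities.

Voigt and Yuncken [12] extended the formula to all complex semisimple quantum groups (see [3] for a survey). They realize the principal series as induced modules, and compute the characters as Haar integrals of products of four matrix coefficients. They then evaluate the integral of these characters by the Hopf trace formula on the Bernstein–Gelfand–Gelfand complex. The irreducibility of the induced modules and the equivalences between them are taken from [11]. Section 6 of [12] gives a more direct variant for the quantum Lorentz group, which is the shortest earlier proof we know of.

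The aim of this article is a proof in which no character has to be computed and no model of the principal series is needed. Let $p_A$ be the projection onto the highest weight vector of spin $A$. A Casimir element of the double satisfies

$$\Omega^+p_A=(q^{A+1}a+q^{-A-1}d)\,p_A,$$

where $a,d$ are the diagonal generators of $Pol(SU_q(2))$. A $2\times2$ determinant then shows that the corner of the convolution algebra at $p_A$ consists of polynomials in $\Omega^+$ and its adjoint. On these polynomials the Plancherel formula follows from Schur orthogonality, and surjectivity follows from the Weierstrass approximation theorem. Sections 2 and 3 set up the statement, and the proof is in Section 4. The Appendix shows that our two lemmas also construct the principal series, so the argument does not depend on the classification in [9].

Several ingredients have precedents. Compressing a convolution algebra to one type of the maximal compact subgroup is Godement's method [5]. Lemma 2 is a quantum counterpart of the classical fact that the centralizer of $su(2)$ in the enveloping algebra of the Lorentz algebra is generated by the centers of the two enveloping algebras (see [6]). The same corners occur in the Temperley–Lieb tube algebra [4, 7]. Buffenoir and Roche observed that the Casimir equations determine their diagonal coefficients. They also used Casimir eigenvalues to single out the only possible density and to prove surjectivity, and our last step follows their plan. The point here is that the Casimir elements also suffice to prove the formula. From [2] we use only definitions and normalizations.

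# 2 The Quantum Lorentz Group

Throughout, $q=e^{-\hbar}$ with $\hbar>0$, $\mathbb N=\{0,1,2,\dots\}$ and $[x]=(q^x-q^{-x})/(q-q^{-1})$. The letters $A,B\in\frac12\mathbb N$ denote spins, and $d_A=2A+1$. The structures recalled in (1)–(6) are standard [8, 9, 11, 14], and are written in the conventions of [2].

## 2.1 The quantum double and its Casimir elements

The star Hopf algebra $\mathfrak U=\mathfrak U_q(su(2))$ is generated by $J_\pm$ and an invertible, self-adjoint, group-like element $K=q^{J_z}$, with

$$\begin{gathered}KJ_\pm K^{-1}=q^{\pm1}J_\pm,\qquad [J_+,J_-]=\frac{K^2-K^{-2}}{q-q^{-1}},\\ J_\pm^*=q^{\mp1}J_\mp,\qquad \Delta J_\pm=K^{-1}\otimes J_\pm+J_\pm\otimes K.\end{gathered}\tag{1}$$

We put $\mu=K^2$. The module $V_A$ of spin $A$ has an orthonormal basis $v^A_i$, $i=-A,\dots,A$, with

$$Kv^A_i=q^iv^A_i,\qquad J_\pm v^A_i=q^{\mp1/2}\sqrt{[A\mp i][A\pm i+1]}\;v^A_{i\pm1}.$$

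Let $\mathcal M=\bigoplus_A\mathrm{End}(V_A)$, with matrix units $e^A_{ij}$, and let $p_A=e^A_{AA}$.

The matrix coefficients $u^A_{ij}:x\mapsto\langle v^A_i,xv^A_j\rangle$ form a basis of the star Hopf algebra $\mathcal O=Pol(SU_q(2))$. They satisfy $(u^A_{ij})^*=S(u^A_{ji})$ and $S^2(u^A_{ij})=q^{2i-2j}u^A_{ij}$. The algebra $\mathcal O$ is generated by the entries of $u^{1/2}=\begin{pmatrix}a&b\\c&d\end{pmatrix}$, where the index $+\frac12$ comes first, and

$$\begin{gathered}ba=qab,\quad ca=qac,\quad db=qbd,\quad dc=qcd,\quad bc=cb,\\ ad=1+q^{-1}bc,\quad da=1+qbc,\quad a^*=d,\quad c^*=-qb.\end{gathered}\tag{2}$$

The Haar state $h_0(u^A_{ij})=\delta_{A,0}$ obeys the Schur relations

$$h_0\big((u^A_{ij})^*u^B_{kl}\big)=\delta_{AB}\delta_{ik}\delta_{jl}\frac{q^{-2i}}{[d_A]},\qquad h_0\big(u^A_{ij}(u^B_{kl})^*\big)=\delta_{AB}\delta_{ik}\delta_{jl}\frac{q^{2j}}{[d_A]}.\tag{3}$$

The quantum double $\mathcal D=\mathfrak U_q(sl(2,\mathbb C)_{\mathbb R})$ is the vector space $\mathfrak U\otimes\mathcal O$. Both factors are star subalgebras, and

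$$fx=\sum\langle f_{(1)},x_{(3)}\rangle\,\langle f_{(3)},S^{-1}x_{(1)}\rangle\;x_{(2)}f_{(2)}\qquad(f\in\mathcal O,\ x\in\mathfrak U).\tag{4}$$

On generators this gives the following relations and their adjoints:

$$\begin{gathered}Ka=aK,\qquad Kb=q^{-1}bK,\qquad Kc=qcK,\qquad Kd=dK,\\ J_+a=q^{-1}(aJ_+-K^{-1}c),\qquad J_+b=bJ_++q^{-1}(Ka-K^{-1}d),\\ J_+c=cJ_+,\qquad J_+d=q\,dJ_++cK.\end{gathered}\tag{5}$$

The Casimir elements are

$$\Omega^+=(q^2-1)\,bJ_++q\,aK+q^{-1}dK^{-1},\qquad \Omega^-=(\Omega^+)^*.\tag{6}$$

These are the elements (168) and (169) of [2], with $J_+$ moved to the right in the first. They are central, as can be checked on generators from (1), (2) and (5). For a polynomial $Q$ in $\omega$ and $\bar\omega$, we write $Q(\Omega)$ for the result of substituting $\Omega^+$ for $\omega$ and $\Omega^-$ for $\bar\omega$.

The convolution algebra is $\tilde{\mathcal D}=\mathcal M\otimes\mathcal O$, with the product given by (4) for $x\in\mathcal M$. It is a star algebra, so $\tilde{\mathcal D}=\mathcal M\mathcal O=\mathcal O\mathcal M$, and the elements of $\mathcal D$ act on it as multipliers. As a left $\mathfrak U$-module it is a direct sum of copies of the $V_A$. Hence $\Omega^\pm$, which commute with $\mathfrak U$, also commute with $\mathcal M$.

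Define $E:\tilde{\mathcal D}\to\mathcal M$ and a linear form $\tau$ on $\tilde{\mathcal D}$ by

$$E(xf)=h_0(f)\,x,\qquad \tau(\xi)=\sum_A[d_A]\,\mathrm{tr}_{V_A}E(\xi).$$

Since $\sum f_{(1)}\otimes h_0(f_{(2)})f_{(3)}=h_0(f)\,1\otimes1$, relation (4) gives $E(fy)=h_0(f)y$ for $y\in\mathcal M$. Therefore

$$E(xfy)=h_0(f)\,xy,\qquad \tau(x\xi)=\tau(\xi x)\qquad(x,y\in\mathcal M,\ f\in\mathcal O,\ \xi\in\tilde{\mathcal D}).\tag{7}$$

## 2.2 Functions on $SL_q(2,\mathbb C)_{\mathbb R}$ and the Haar integral

The algebra of test functions is the tensor product algebra $Fun_{cc}=\mathcal O\otimes\mathcal M$, with involution $(f\otimes y)^\star=S^{-2}(f^*)\otimes y^*$. Its counit and Haar integral are

$$\epsilon(f\otimes e^B_{kl})=\epsilon(f)\,\delta_{B,0},\qquad h(f\otimes e^B_{kl})=h_0(f)\,[d_B]\,q^{-2k}\delta_{kl}.$$

Its completion for the norm $\|\phi\|^2=h(\phi^\star\phi)$ is $L^2(SL_q(2,\mathbb C)_{\mathbb R})$. A function $\phi$ acts in representations through the element

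$$\hat\phi=\sum h\big((u^A_{ij}\otimes e^B_{lk})\,\phi\big)\;e^A_{ij}u^B_{kl}\ \in\tilde{\mathcal D},\tag{8}$$

where all indices are summed. This is definition (127) of [2]. The next statement is an instance of Van Daele's duality [10]. We check it to fix the normalizations.

**Proposition 1:** *The map $\phi\mapsto\hat\phi$ is a linear bijection from $Fun_{cc}$ to $\tilde{\mathcal D}$, and*

$$\epsilon(\phi)=\tau(\mu^{-1}\hat\phi),\qquad \|\phi\|^2=\tau(\mu^{-1}\hat\phi\hat\phi^*).$$

Proof: The functions $\phi=(u^A_{ij})^*\otimes e^B_{kl}$ form a basis, and (3) gives

$$\hat\phi=\frac{[d_B]}{[d_A]}\,q^{2j-2l}\,e^A_{ij}u^B_{kl}.$$

So the map is bijective, and both sides of the first identity equal $\delta_{ij}\delta_{B,0}$. We also have $\phi^\star=q^{2j-2i}u^A_{ij}\otimes e^B_{lk}$. By (3) and (7), this basis is orthogonal for both forms in the second identity, and both take the value $q^{4j-2i-2l}[d_B]/[d_A]$ on $\phi$. □

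# 3 Principal series and characters

For $m\in\mathbb N$ and $\rho\in I_\hbar=[-\frac{2\pi}\hbar,\frac{2\pi}\hbar]$, put

$$w=q^{(m+i\rho)/2},\qquad \omega=w+w^{-1}.$$

As $\rho$ runs over $I_\hbar$, the point $w=q^{m/2}e^{i\theta}$ goes once around a circle. For $m\ge1$, the point $\omega$ goes once around an ellipse $\Sigma_m$ with foci $\pm2$. For $m=0$, it covers $\Sigma_0=[-2,2]$ twice, with $\rho$ and $-\rho$ giving the same point. The sets $\Sigma_m$ are pairwise disjoint. We write

$$\Sigma=\bigcup_m\Sigma_m,\qquad \Sigma(A)=\bigcup_{m\,:\,A-m/2\in\mathbb N}\Sigma_m .$$

Each $\Sigma(A)$ is compact.

**Proposition 2:** The principal series [9]

*For each $\omega\in\Sigma_m$ there is an irreducible star representation $\pi_\omega$ of $\tilde{\mathcal D}$ on $\bigoplus_{A\in m/2+\mathbb N}V_A$ which extends the action of $\mathcal M$ and in which $\Omega^+$ and $\Omega^-$ act by $\omega$ and $\bar\omega$. It is unique up to equivalence. It can be realized so that its matrix entries in the basis $(v^A_i)$ are measurable in $\omega$.*

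An independent proof is given in the Appendix. These are the representations denoted $\pi(m,\rho)$ in [2], and $\Sigma$ is the set denoted $\hat{\mathcal D}_p$ there. Any measurable realization may be used below.

Every $\xi\in\tilde{\mathcal D}$ equals $x\xi y$ for some $x,y\in\mathcal M$, so $\pi_\omega(\xi)$ has finitely many nonzero entries. The character of $\pi_\omega$ is

$$\chi_\omega(\phi)=\mathrm{tr}\,\pi_\omega(\mu^{-1}\hat\phi).$$

The Plancherel measure $dP$ is the image on $\Sigma$ of the measure on $\mathbb N\times I_\hbar$ given by

$$\frac{\hbar}{2\pi}\Big(1-\frac12\delta_{m,0}\Big)(\cosh m\hbar-\cos\hbar\rho)\,d\rho=\Big(1-\frac12\delta_{m,0}\Big)\,|w-w^{-1}|^2\,\frac{d\theta}{2\pi}.\tag{9}$$

# 4 Plancherel Theorem

**Theorem 1:** Plancherel formula

*For every $\phi\in Fun_{cc}$,*

$$\int_\Sigma\chi_\omega(\phi)\,dP(\omega)=\epsilon(\phi).$$

This is Theorem 7 of [2]. We derive it from two lemmas, neither of which involves the principal series.

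Fix a spin $A$ and put

$$s=q^{A+1},\qquad X=sa+s^{-1}d,\qquad\text{so that}\qquad X^*=s^{-1}a+sd .$$

Since $J_+p_A=0$ and $Kp_A=q^Ap_A$, formula (6) and its adjoint give

$$\Omega^+p_A=Xp_A,\qquad p_A\Omega^-=p_AX^*.$$

Because $\Omega^\pm$ are central, it follows that for all $f\in\mathcal O$,

$$p_A\,fX\,p_A=\Omega^+\,p_Afp_A,\qquad p_A\,X^*f\,p_A=\Omega^-\,p_Afp_A .\tag{10}$$

**Lemma 2:** The Casimir elements generate the corner

*Every element of $p_A\tilde{\mathcal D}p_A$ has the form $Q(\Omega)p_A$ for some polynomial $Q$.*

Proof: The space $p_A\mathcal M$ is spanned by the elements $p_AJ_+^n$. Moving $J_+$ to the right with (5) shows that $J_+\mathcal Op_A\subset\mathcal Op_A$. Hence $p_A\tilde{\mathcal D}p_A=p_A\mathcal Op_A$.

By (2) we have $bc=q(ad-1)$ and

$$da=q^2ad+1-q^2,\tag{11}$$

so $\mathcal O$ is spanned by the monomials $b^ka^id^j$ and $c^ka^id^j$. Conjugation by $K$ multiplies these by $q^{-k}$ and $q^k$ respectively, while it fixes every element of $p_A\mathcal Op_A$. Thus only the monomials $a^id^j$ contribute.

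Let $N$ be the space of those $f\in\mathcal O$ for which $p_Afp_A$ has the required form. It contains $1$, and by (10) it is stable under $f\mapsto fX$ and $f\mapsto X^*f$. Suppose that $N$ contains all $a^id^j$ with $i+j\le n$. For $i+j=n$, relation (11) gives, modulo $N$,

$$\begin{aligned}0\equiv a^id^jX&\equiv sq^{2j}\,a^{i+1}d^j+s^{-1}\,a^id^{j+1},\\ 0\equiv X^*a^id^j&\equiv s^{-1}\,a^{i+1}d^j+sq^{2i}\,a^id^{j+1}.\end{aligned}$$

The determinant $s^2q^{2n}-s^{-2}$ is nonzero because $0<s,q<1$. So $a^{i+1}d^j$ and $a^id^{j+1}$ lie in $N$, and the lemma follows by induction. □

**Lemma 3:** Moments of the Casimir elements

*For every polynomial $Q$,*

$$\tau\big(Q(\Omega)p_A\big)=\int_{\Sigma(A)}Q\,dP .$$

Proof: Let $U_n$ be the Chebyshev polynomials, defined by $U_0=1$, $U_1=\omega$ and $\omega U_n=U_{n+1}+U_{n-1}$. They satisfy

$$(w-w^{-1})\,U_n(w+w^{-1})=w^{n+1}-w^{-n-1}.$$

It is enough to treat $Q=U_{n'}(\bar\omega)\,U_n(\omega)$.

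Consider the twisted characters

$$t_n=\mathrm{tr}_{V_{n/2}}\big(K^{2A+2}\;\cdot\;\big)=\sum_{k=-n/2}^{n/2}s^{2k}\,u^{n/2}_{kk}\ \in\mathcal O .$$

Since $K^{2A+2}$ is group-like, the decomposition $V_{1/2}\otimes V_{n/2}\simeq V_{(n+1)/2}\oplus V_{(n-1)/2}$ gives $t_1t_n=t_{n+1}+t_{n-1}$ for $n\ge1$. As $t_0=1$ and $t_1=X$, we get $t_n=U_n(X)$. By (10), $Q(\Omega)p_A=p_A\,t_{n'}^*t_n\,p_A$. Now (7) and the Schur relations (3) yield

$$\tau\big(Q(\Omega)p_A\big)=[2A+1]\,h_0(t_{n'}^*t_n)=\delta_{nn'}\,\frac{[2A+1]}{[n+1]}\sum_{k=-n/2}^{n/2}q^{2k(2A+1)} .$$

On the other side, (9) yields

$$\begin{aligned}\int_{\Sigma(A)}Q\,dP&=\sum_{m\,:\,A-m/2\in\mathbb N}\Big(1-\frac12\delta_{m,0}\Big)\int_0^{2\pi}\overline{(w^{n'+1}-w^{-n'-1})}\,(w^{n+1}-w^{-n-1})\,\frac{d\theta}{2\pi}\\ &=\delta_{nn'}\sum_{m\,:\,A-m/2\in\mathbb N}\Big(1-\frac12\delta_{m,0}\Big)\big(q^{m(n+1)}+q^{-m(n+1)}\big)\\&=\delta_{nn'}\sum_{j=-A}^{A}q^{2j(n+1)} .\end{aligned}$$

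Summing the geometric series, both expressions equal $\delta_{nn'}\,[(2A+1)(n+1)]/[n+1]$. □

Proof of Theorem 1: Any $\xi\in\tilde{\mathcal D}$ is a finite sum $\sum_{A,i}e^A_{iA}e^A_{Ai}\,\xi$. Lemma 2 provides polynomials $Q_A$, almost all zero, such that

$$\sum_i e^A_{Ai}\,\xi\,e^A_{iA}=Q_A(\Omega)p_A .$$

The projection $\pi_\omega(p_A)$ has rank one if $\omega\in\Sigma(A)$, and vanishes otherwise. By the cyclicity of the trace and by (7),

$$\mathrm{tr}\,\pi_\omega(\xi)=\sum_AQ_A(\omega)\,\mathbf 1_{\Sigma(A)}(\omega),\qquad \tau(\xi)=\sum_A\tau\big(Q_A(\Omega)p_A\big).$$

Lemma 3 therefore gives

$$\int_\Sigma\mathrm{tr}\,\pi_\omega(\xi)\,dP(\omega)=\tau(\xi).\tag{12}$$

Take $\xi=\mu^{-1}\hat\phi$ and apply Proposition 1. □

We now pass to $L^2$. Let $\mathcal L_{qHS}(\omega)$ be the Hilbert space of matrices $\eta=(\eta^{AB}_{ij})$, indexed by the basis vectors of $\pi_\omega$, for which $\|\eta\|^2=\sum q^{-2i}|\eta^{AB}_{ij}|^2$ is finite. For a matrix with finitely many nonzero entries, this is $\mathrm{tr}(\pi_\omega(\mu^{-1})\,\eta\eta^\dagger)$. The following statement comprises Theorems 11 and 12 of [2].

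**Theorem 4:** Plancherel Theorem

*For every $\phi\in Fun_{cc}$,*

$$\|\phi\|^2=\int_\Sigma\mathrm{tr}\big(\pi_\omega(\mu^{-1})\,\pi_\omega(\hat\phi)\,\pi_\omega(\hat\phi)^\dagger\big)\,dP(\omega),$$

*and the map $\phi\mapsto(\pi_\omega(\hat\phi))_\omega$ extends to a unitary operator*

$$L^2(SL_q(2,\mathbb C)_{\mathbb R})\longrightarrow\int^\oplus_\Sigma\mathcal L_{qHS}(\omega)\,dP(\omega).$$

Proof: The identity follows from (12) with $\xi=\mu^{-1}\hat\phi\hat\phi^*$ and from Proposition 1. So the map extends to an isometry. Its range is closed and contains the field $(\pi_\omega(\xi))_\omega$ for every $\xi\in\tilde{\mathcal D}$.

Let $\eta$ be orthogonal to the range. Fix indices $(A,i)$ and $(B,j)$. The entry $g=\eta^{AB}_{ij}$ is a square integrable function on the compact set $C=\Sigma(A)\cap\Sigma(B)$. So is $f_\xi(\omega)=\langle v^A_i,\pi_\omega(\xi)v^B_j\rangle$, for each $\xi\in\tilde{\mathcal D}$. Pairing $\eta$ with the field of $Q(\Omega)\,e^A_{ii}\,\xi\,e^B_{jj}$ gives

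$$\int_C Q\,f_\xi\,\bar g\;dP=0$$

for every polynomial $Q$ in $\omega,\bar\omega$. These polynomials are uniformly dense in the continuous functions on $C$, so $f_\xi\bar g=0$ almost everywhere.

Let $\xi$ run over a countable basis of $\tilde{\mathcal D}$. Since each $\pi_\omega$ is irreducible, the functions $f_\xi$ have no common zero on $C$. Hence $g=0$ almost everywhere, and $\eta=0$. □

# 5 Conclusion

The proof explains the form of the Plancherel measure. By Lemma 3, its restriction to $\Sigma(A)$ is the spectral measure of $\Omega^+p_A$ with respect to $\tau$. The factor $|w-w^{-1}|^2$ is the squared modulus of the Weyl denominator of $SU(2)$, evaluated on the circles $|w|=q^{m/2}$.

We also obtain a statement of Paley–Wiener type. By Lemma 2 and Theorem 4, the Fourier transform identifies $p_A\tilde{\mathcal D}p_A$ with the algebra of functions on $\Sigma(A)$ that are polynomial in $\omega,\bar\omega$.

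The method is specific to rank one. In higher rank, the principal series contains representations of the compact subgroup with multiplicity, so the corners are not all commutative and Lemma 2 fails. For those groups the argument does not replace that of [12].

# 6 Appendix

We prove Proposition 2 from Lemmas 2 and 3, whose proofs did not use it.

## 6.1 Passing from one spin to the next

By (5), the element $cp_A$ is killed by $J_+$ and has weight $A+1$ under left multiplication. Hence $cp_A=p_{A+1}cp_A$. We claim that

$$p_B\tilde{\mathcal D}p_A=0\quad(B-A\notin\mathbb Z),\qquad p_{A+k}\tilde{\mathcal D}p_A=\mathbb C[\Omega^+,\Omega^-]\,c^kp_A\quad(k\in\mathbb N).\tag{13}$$

As in Lemma 2, we have $p_B\tilde{\mathcal D}p_A=p_B\mathcal Op_A$. Conjugation by $K$ shows that this space is zero if $B-A\notin\mathbb Z$, and that only the monomials $c^ka^id^j$ contribute if $B=A+k$. In that case (2) gives

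$$\Omega^-p_Bc^k=p_B\,(q^{-B-1}a+q^{B+1}d)\,c^k=p_Bc^k\,(r^{-1}a+rd),\qquad r=q^{B+k+1}.$$

The induction of Lemma 2 now applies to the elements $p_Bc^ka^id^jp_A$, with $r^{-1}a+rd$ in place of $X^*$. The determinant becomes $rsq^{2n}-(rs)^{-1}$, which is again nonzero. This proves (13).

Next put $\sigma=s^2+s^{-2}=2\cosh((2A+2)\hbar)$. Expanding, and using $da=1-c^*c$ and $ad=1-q^{-2}c^*c$, we find

$$X^2+X^{*2}-\sigma X^*X=(1-s^4)\,da+(1-s^{-4})\,ad=4-\sigma^2+\kappa\,c^*c,$$

where $\kappa=(s^{-2}-s^2)(q^{-2}s^{-2}-s^2)>0$. By (10),

$$p_Ac^*c\,p_A=y_A(\Omega)p_A,\qquad y_A=\kappa^{-1}\big(\omega^2+\bar\omega^2-\sigma|\omega|^2+\sigma^2-4\big).\tag{14}$$

On $\Sigma_m$ this polynomial factors as

$$y_A=\kappa^{-1}(\sigma-2\cosh m\hbar)(\sigma-2\cos\hbar\rho).$$

So $y_A>0$ on $\Sigma_m$ if $A\ge m/2$, and $y_A=0$ on $\Sigma_m$ if $A=m/2-1$.

## 6.2 Construction of the principal series

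Fix $\omega\in\Sigma_m$, and put $A=m/2$ and $p=p_A$.

*A positive form.* If $Q(\Omega)p=0$, Lemma 3 gives $\int_{\Sigma(A)}|Q|^2dP=0$. Since $dP$ has full support, $Q(\omega)=0$. By Lemma 2, the formula $\varphi(Q(\Omega)p)=Q(\omega)$ therefore defines a linear form on $p\tilde{\mathcal D}p$.

Any $\zeta\in\tilde{\mathcal D}$ can be written as $\sum f_nx_n$ with $x_n\in\mathcal M$, $f_n\in\mathcal O$ and $h_0(f_n^*f_{n'})=\delta_{nn'}$. Then $E(\zeta^*\zeta)=\sum x_n^*x_n$ by (7), so $\tau(\zeta^*\zeta)\ge0$. Now let $\xi\in\tilde{\mathcal D}p$, and write $\xi^*\xi=Q(\Omega)p$. Taking $\zeta=R(\Omega)\xi$ gives $\int_{\Sigma(A)}|R|^2Q\,dP\ge0$ for every polynomial $R$, and hence for every continuous $R$. So $Q\ge0$ on $\Sigma(A)$, and $\varphi(\xi^*\xi)\ge0$.

*The representation.* Let $V$ be the quotient of $\tilde{\mathcal D}p$ by the null space of the form $\varphi(\xi^*\xi')$, and let $v$ be the class of $p$. Left multiplication defines a star representation on $V$, in which $\Omega^+$ and $\Omega^-$ act by $\omega$ and $\bar\omega$. The vector $v$ is cyclic and has norm one. For $\xi\in\tilde{\mathcal D}p$ we have $\xi^*\xi v=\|\xi v\|^2v$. So every nonzero vector is cyclic, and $V$ is irreducible.

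*Its spins.* The multiplicity of $V_B$ in $V$ is $\dim p_BV$. By (13), it vanishes unless $B-A\in\mathbb Z$, and $p_{A+k}V=\mathbb C\,c^kv$ for $k\in\mathbb N$. This space is nonzero, because (14) gives

$$\|c^kv\|^2=y_A(\omega)\cdots y_{A+k-1}(\omega)>0 .$$

Suppose instead that $B=A-k$ with $k\ge1$, and let $v'\in p_BV$. Then $c^kv'=0$, since $y_{A-1}(\omega)=0$. By (13), $p\tilde{\mathcal D}v'=0$. So $v'$ is not cyclic, and $v'=0$. Thus $V\simeq\bigoplus_{B\in m/2+\mathbb N}V_B$.

*Uniqueness.* In any representation $\pi$ with the properties of Proposition 2, Lemma 2 gives $\langle v^A_A,\pi(\xi)v^A_A\rangle=\varphi(p\xi p)$. Hence $\xi v\mapsto\pi(\xi)v^A_A$ is a unitary equivalence.

*Measurability.* For $B=A+k$, take $v^B_i=e^B_{iB}\,c^kv/\|c^kv\|$. In this basis, each matrix entry of an element of $\tilde{\mathcal D}$ is a polynomial in $\omega,\bar\omega$ divided by a product of two of the norms $\|c^kv\|$. It is therefore continuous on $\Sigma_m$. □
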